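\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\dep}{dep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

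\newtheorem*{ThmA}{Theorem \ref{thm:Products}}
\newtheorem*{ThmB}{Theorem \ref{thm:HigherRank}}
\newtheorem*{CorC}{Corollary \ref{cor:SLn}}

\title{Higher rank lattices without the Howson property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is said to be Howson if any two of its finitely generated subgroups have a finitely generated intersection. We prove that every irreducible lattice in the product of a simple Lie group of rank one with a non-compact semisimple Lie group contains two Schottky subgroups whose intersection is not finitely generated. This applies to Hilbert modular groups and to all irreducible lattices in $\PSL_2(\R)\times\PSL_2(\R)$. We deduce that no lattice in a semisimple Lie group of real rank at least two is Howson, with the possible exception of some cocompact lattices defined by division algebras of odd prime degree. In particular, no non-uniform lattice of higher rank is Howson.
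\end{abstract}

\maketitle

\section{Introduction}

In 1954, Howson \cite{Howson54} showed that two finitely generated subgroups of a free group always meet in a finitely generated subgroup. The property now bears his name.

\begin{defn}
A group is \emph{Howson} if $H\cap K$ is finitely generated for all finitely generated subgroups $H$ and $K$.
\end{defn}

This property is inherited by subgroups. It does not change when a group is replaced by a subgroup of finite index or by its quotient by a finite normal subgroup. The standard example of a group that is not Howson is $F_2\times\Z$, where $F_2$ is free of rank two (see \cite[Proposition 1.1]{DRV}). Delgado, Roy and Ventura \cite{DRV} built on this example to construct \emph{intersection-saturated} groups, in which every pattern of finitely and infinitely generated intersections occurs, and Francoeur \cite{Francoeur23} showed that Thompson's groups and the Grigorchuk group are of this kind. In both works, the infinitely generated intersections are found inside direct products.

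In the present article, we consider lattices in semisimple Lie groups, which need not contain any useful direct product. Our semisimple Lie groups are connected, with trivial centre and no compact factors, and \emph{higher rank} means real rank at least two. The group $\SL_n(\Z)$ contains $F_2\times \Z$ for $n\geq 4$. Long and Reid \cite{LongReid11} asked whether $\SL_3(\Z)$ is Howson, and Ye and Zhang \cite{YeZhang26} recently showed by an explicit construction that it is not. Neither example says anything about the Hilbert modular group $\SL_2(\Z[\sqrt2])$ or about other irreducible lattices in $\PSL_2(\R)^a\times\PSL_2(\C)^b$. These contain neither $F_2\times\Z$ nor a finite index subgroup of $\SL_3(\Z)$, and few of their finitely generated subgroups are known \cite[\S1]{Durham11}.

We introduce a method for producing infinitely generated intersections which rests on counting and uses no commuting elements. If $G_1$ is a simple Lie group of rank one, let us say that a subgroup of $G_1\times G_2$ is \emph{Schottky} if it is free of finite rank and its orbit maps into the symmetric space of $G_1$ are quasi-isometric embeddings.

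\begin{thmx}\label{thm:Products}
Let $G_1$ be a simple Lie group of real rank one, let $G_2$ be a non-trivial semisimple Lie group and let $\Gamma\leq G_1\times G_2$ be an irreducible lattice. Then, $\Gamma$ contains two Schottky subgroups whose intersection is not finitely generated.
\end{thmx}

We then use this result to treat all lattices of higher rank outside one family. We say that a lattice is of \emph{prime division type} if, modulo a finite centre, it is commensurable with the group of integral points of $\SL_1(A)$ or $\SU(A,\tau)$, where $A$ is a central division algebra of odd prime degree $p$ over a number field and $\tau$ is an involution of the second kind. Such a lattice is cocompact, and all the simple factors of the ambient Lie group have type $A_{p-1}$.

\begin{thmx}\label{thm:HigherRank}
Let $\Gamma$ be a lattice in a semisimple Lie group $G$ of higher rank. If $\Gamma$ is not of prime division type, then $\Gamma$ is not Howson. In particular, $\Gamma$ is not Howson if it is non-uniform, or if $G$ has a simple factor that is not of type $A_{p-1}$ for an odd prime $p$.
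\end{thmx}

Theorem \ref{thm:Products} also covers the lattices of prime division type in products with a factor of rank one. We were not able to decide the remaining ones (Question \ref{qu:Remaining}). For special linear groups, the answer is complete.

\begin{corx}\label{cor:SLn}
Let $\OO_k$ be the ring of integers of a number field $k$ and let $n\geq 2$. Then, $\SL_n(\OO_k)$ is Howson if and only if $n=2$ and $k=\Q$.
\end{corx}

To prove Theorem \ref{thm:Products}, we first find a Schottky subgroup $H$ which has many elements that move slowly in $G_2$: their growth rate in $G_1$ exceeds half of the volume entropy. We then choose a second Schottky subgroup $K$ at random. The excess of growth forces so many coincidences between $H$ and $K$ that the Schreier graph of $H\cap K$ in $K$ has cycles outside every finite set. Two earlier ideas guided this argument, although we use neither result. One is Bowen's construction of free subgroups of lattices with prescribed geometry \cite{Bowen09}. The other is the probabilistic construction of recurrent compact sets by Moreira and Yoccoz \cite{MoreiraYoccoz01}, in their work on stable intersections of Cantor sets.

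\section{Proof of Theorem \ref{thm:Products}}

Throughout this section, $G_1$, $G_2$ and $\Gamma$ are as in Theorem \ref{thm:Products}. We begin with some notation.

\begin{notation}
Let $X$ and $Y$ be the symmetric spaces of $G_1$ and $G_2$, with $X$ scaled to have curvature at most $-1$. Let $(o,o')\in X\times Y$ be a base point, which will be chosen in Lemma \ref{lemma:Horoballs}. For $x\in X$ and $g\in G_1\times G_2$, we write
\[|x|=d(o,x),\qquad |g|=d(o,go),\qquad \|g\|=d(o',go').\]
\end{notation}

\begin{notation}
We denote by $(x|z)=\frac12(|x|+|z|-d(x,z))$ the Gromov product, extended continuously to $\overline X=X\cup\partial X$. For $z\in\overline X$, we denote by $z(s)$ the point at distance $s$ from $o$ on the geodesic from $o$ to $z$. For $\eta\in\partial X$, we set
\[\beta_\eta(x)=|x|-2(x|\eta),\qquad B(\eta,s)=\{\zeta\in\partial X\mid (\zeta|\eta)\geq s\}.\]
Thus, $\beta_\eta$ is the Busemann function of $\eta$ that vanishes at $o$.
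\end{notation}

We will use the following standard facts (see for instance \cite{Bourdon95}). There exists $\delta>0$ such that
\begin{equation}\label{eq:Hyperbolic}
(x|z)\geq\min\{(x|w),(w|z)\}-\delta\qquad\text{for all } x,w,z\in\overline X.
\end{equation}
Since $(z|z(s))=s$, it follows that for $x\in X$ and $z\in\overline X$,
\begin{equation}\label{eq:Shadow}
(x|z)\geq s\geq 0\quad\Longrightarrow\quad d(x,z(s))\leq |x|-s+2\delta.
\end{equation}
Let $Q$ be the volume entropy of $X$ and let $\sigma$ be the probability measure on $\partial X$ that is invariant under the stabiliser of $o$. There exists $C\geq1$ such that balls of radius $r$ in $X$ have volume at most $Ce^{Qr}$ and
\begin{equation}\label{eq:Regular}
C^{-1}e^{-Qs}\leq\sigma(B(\eta,s))\leq Ce^{-Qs}\qquad\text{for all }\eta\in\partial X,\ s\geq0.
\end{equation}
The upper bound trivially holds for $s<0$ as well. As $\Gamma$ acts properly on $X\times Y$, a comparison of volumes gives $\kappa>0$ such that, after increasing $C$,
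\begin{equation}\label{eq:Counting}
\#\{\gamma\in\Gamma\mid d(x,\gamma o)\leq r,\ \|\gamma\|\leq t\}\leq Ce^{Qr+\kappa t}\qquad\text{for all }x\in X,\ r,t\geq0.
\end{equation}

Our first lemma describes which points of $X\times Y$ are close to the orbit of $\Gamma$. When $\Gamma$ is cocompact, the family below is empty and the depth is identically zero.

\begin{lemma}\label{lemma:Horoballs}
For a suitable base point, there exist $\lambda,D_0>0$ and a family $\mathcal B$ of pairwise disjoint subsets of $X\times Y$ with the following properties.
\begin{enumerate}
\item Every member of $\mathcal B$ has the form $\{(x,y)\mid \beta_\eta(x)+f(y)<0\}$, where $\eta\in\partial X$ and $f\colon Y\to\R$ is $\lambda$-Lipschitz with $f(o')\geq0$.
\item Let the \emph{depth} $\dep(x,y)$ be $-\beta_\eta(x)-f(y)$ on such a member, and $0$ outside all of them. Then, for every $(x,y)$, there exists $\gamma\in\Gamma$ such that
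\[d(\gamma o,x)\leq \dep(x,y)+D_0,\qquad d(\gamma o',y)\leq D_0,\qquad (\gamma o|\gamma^{-1}o)\leq D_0.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\Gamma$ is not cocompact. It is arithmetic \cite{Margulis91}, and its $\Q$-rank is one, since it is irreducible and $G_1$ has rank one. By reduction theory (\cite[Chapter XIII]{Raghunathan72}, \cite[\S2]{Prasad73}), there is a $\Gamma$-invariant family $\mathcal B$ of pairwise disjoint open horoballs in $X\times Y$, forming finitely many orbits, such that $\Gamma$ acts cocompactly on the complement of their union. We take $(o,o')$ in this complement.

A Busemann function on $X\times Y$ has the form $a\beta_\eta(x)+b\beta'(y)$, where $a,b\geq0$ and $\beta'$ is a Busemann function on $Y$, up to an additive constant. If we had $a=0$ for a member of $\mathcal B$, it would be of the form $X\times B'$. By disjointness, $B'$ would be preserved by every element of $\Gamma$ whose projection to $G_2$ is close to the identity. The projection of $\Gamma$ being dense, $B'$ would then be preserved by $G_2$, which is absurd. Hence $a>0$, and dividing by $a$ gives the first assertion.

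Whether $\Gamma$ is cocompact or not, we can bring $(x,y)$ outside all members of $\mathcal B$ by moving $x$ a distance $\dep(x,y)$. This gives an element $\gamma$ satisfying the first two inequalities. For the third, note that $\Gamma$ fixes no point of $\partial X$, so some finite subset $\Phi\subseteq\Gamma$ has no common fixed point in $\partial X$. By compactness of $\overline X$, the function $z\mapsto \min_{\varphi\in\Phi}(z|\varphi^{-1}z)$ is bounded on $X$ by some $C_0$. Let us choose $\varphi$ attaining this minimum for $z=\gamma^{-1}o$. By \eqref{eq:Hyperbolic}, one of $(\gamma o|\gamma^{-1}o)$ and $(\gamma o|\varphi^{-1}\gamma^{-1}o)$ is at most $C_0+\delta$. Thus, one of $\gamma$ and $\gamma\varphi$ satisfies all three inequalities, for a constant $D_0$ independent of $(x,y)$.
\end{proof}

Both of our Schottky subgroups will be selected by means of the next lemma.

\begin{lemma}\label{lemma:Independent}
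Let $V$ be the vertex set of a finite graph in which every closed neighbourhood $N[v]$ has at most $\Delta$ vertices. Let $A_1,\dots,A_m\subseteq V$ satisfy $\#A_i>200\Delta\log(2m)$. Then, there exists a set $T$ of pairwise non-adjacent vertices such that $\#(T\cap A_i)\geq \#A_i/(100\Delta)$ for every $i$.
\end{lemma}
\begin{proof}
Let $n=\lfloor \#V/(8\Delta)\rfloor$ and let $v_1,\dots,v_n$ be independent uniformly distributed vertices. We retain $v_j$ if it does not belong to $N[v_i]$ for any $i<j$, and we let $T$ be the set of retained vertices. These are distinct and pairwise non-adjacent.

Let $A$ be one of the $A_i$, and write $L=\#A/\Delta$ and $p=\#A/\#V$, so that $L/16\leq np\leq L/8$. The random variables $W_j=\#(N[v_j]\cap A)/\Delta$ are independent, take values in $[0,1]$ and have mean at most $p$. Therefore, $\mathbb E(2^{\sum W_j})\leq(1+p)^n\leq e^{L/8}$, and
\[\mathbb P\Big(\sum W_j>L/2\Big)\leq e^{L/8}2^{-L/2}\leq e^{-L/200}.\]
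Let $Z_j=1$ if $v_j$ is retained and lies in $A$, or if $W_1+\dots+W_{j-1}>L/2$, and let $Z_j=0$ otherwise. When $W_1+\dots+W_{j-1}\leq L/2$, at least half of $A$ lies outside $\bigcup_{i<j}N[v_i]$. Hence, conditionally on $v_1,\dots,v_{j-1}$, we always have $Z_j=1$ with probability at least $p/2$. It follows that $\mathbb E(2^{-\sum Z_j})\leq(1-p/4)^n\leq e^{-L/64}$, and
\[\mathbb P\Big(\sum Z_j<L/100\Big)\leq 2^{L/100}e^{-L/64}\leq e^{-L/200}.\]
Outside these two events, we have $\#(T\cap A)=\sum Z_j\geq L/100$. As $2e^{-L/200}<1/m$, some outcome works for all the $A_i$ at once.
\end{proof}

\begin{notation}
We denote by $V(r,E,t)$ the finite set of all $\gamma\in\Gamma$ such that
\[r-E\leq|\gamma|\leq r+E,\qquad (\gamma o|\gamma^{-1}o)\leq E,\qquad \|\gamma\|\leq t.\]
\end{notation}

\begin{lemma}\label{lemma:Schottky}
For every $E>0$, there exists $C_E>0$ with the following property. Let $r\geq C_E$, $t\geq0$ and $\Delta=C_Ee^{Qr/2+\kappa t}$, and let $A_1,\dots,A_m\subseteq V(r,E,t)$ satisfy $\#A_i>200\Delta\log(2m)$. Then, there exists $T\subseteq V(r,E,t)$ such that
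\begin{enumerate}
\item $\#(T\cap A_i)\geq\#A_i/(100\Delta)$ for every $i$,
\item $(ao|bo)\leq r/2-1$ for all distinct $a,b\in T$,\label{item:Separated}
\item $T$ is a free basis of a Schottky subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=(r-E)/2-\delta-1$, which is at least $E$ if $C_E$ is large. We join two distinct elements $a,b\in V(r,E,t)$ by an edge if $(a^{\pm1}o|b^{\pm1}o)>\theta$ for some choice of signs. In this case, by \eqref{eq:Shadow}, one of the points $b^{\pm1}o$ lies in one of two balls of radius $r+E-\theta+2\delta$ determined by $a$. By \eqref{eq:Counting}, closed neighbourhoods have at most $\Delta$ elements if $C_E$ is large. Lemma \ref{lemma:Independent} then gives a set $T$ with the first two properties.

Let $a_1\cdots a_n$ be a reduced word in the letters $T^{\pm1}$ and let $w_i=a_1\cdots a_i$. We have $(a_i^{-1}o|a_{i+1}o)\leq\theta$ and $|a_i|\geq2\theta+2\delta+2$. We claim that $(w_i^{-1}o|a_{i+1}o)\leq\theta+\delta$ for all $i<n$. This is clear for $i=0$. If it holds for $i-1$, then
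\[(w_i^{-1}o|a_i^{-1}o)=|a_i|-(w_{i-1}^{-1}o|a_io)\geq\theta+\delta+2,\]
and the claim for $i$ follows from \eqref{eq:Hyperbolic}. Consequently,
\[|w_{i+1}|=|w_i|+|a_{i+1}|-2(w_i^{-1}o|a_{i+1}o)\geq|w_i|+2.\]
Thus, $|w_n|\geq 2n$, which proves the third property.
\end{proof}

To construct the first subgroup, we need a supply of elements which point in every direction of $X$ and move the base point of $Y$ by a bounded amount.

\begin{lemma}\label{lemma:Supply}
There exist $D,c>0$ such that for all $\xi\in\partial X$, $s\geq0$ and $R\geq2(s+D)$,
\[\#\{\gamma\in V(R,D,D)\mid(\gamma o|\xi)\geq s\}\geq ce^{Q(R-s)}.\]
\end{lemma}
\begin{proof}
Let us fix $D'\geq8\delta$ such that $C^4e^{-Q(D'/2-5\delta)}\leq1/2$, and set $D=D'+D_0$. We say that $\zeta\in B(\xi,s+\delta)$ is \emph{bad} if $\dep(\zeta(R),o')>D'$, and \emph{good} otherwise.

Consider a member of $\mathcal B$, given by $\eta$ and $f$, which contains $(\zeta(R),o')$ for some bad $\zeta$, and let $u=(R+f(o'))/2\geq s$. For $\zeta'\in\partial X$, the point $(\zeta'(R),o')$ lies in this member exactly when $(\zeta'(R)|\eta)>u$, and its depth is then $2(\zeta'(R)|\eta)-2u$. In particular, $R\geq(\zeta(R)|\eta)>u+D'/2$. Using \eqref{eq:Hyperbolic}, we obtain
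\[\zeta\in B(\eta,u+D'/2-\delta)\subseteq B(\eta,u+2\delta)\subseteq B(\xi,s-\delta),\]
and we see that $(\zeta'(R),o')$ lies in this member for every $\zeta'\in B(\eta,u+2\delta)$. Hence, the sets $B(\eta,u+2\delta)$ arising from different members of $\mathcal B$ are disjoint. By \eqref{eq:Regular}, the set of bad points has measure at most
\[C^2e^{-Q(D'/2-3\delta)}\sigma(B(\xi,s-\delta))\leq\tfrac12\sigma(B(\xi,s+\delta)).\]
The set of good points therefore has measure at least $(2C)^{-1}e^{-Q(s+\delta)}$.

For each good $\zeta$, Lemma \ref{lemma:Horoballs} provides $\gamma\in V(R,D,D)$ with $d(\gamma o,\zeta(R))\leq D$. Then, $(\gamma o|\zeta)\geq R-D\geq s+\delta$, so that $(\gamma o|\xi)\geq s$. Finally, all the good points giving the same element $\gamma$ as $\zeta$ lie in $B(\zeta,R-D-\delta)$, which has measure at most $Ce^{-Q(R-D-\delta)}$. The result follows.
\end{proof}

From now on, $D$ is the constant of Lemma \ref{lemma:Supply}. Lemma \ref{lemma:Schottky} yields about $e^{QR/2}$ generators of length $R$, which suggests a growth rate of only $Q/2$. The next lemma shows that cancellation between consecutive generators improves on this by an arbitrarily large factor $M$ at each step. It is essential that $D$ does not depend on $M$.

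\begin{lemma}\label{lemma:Gain}
Let $M>1$. For every sufficiently large $R$, there exists a free basis $T\subseteq V(R,D,D)$ of a Schottky subgroup such that for all $x\in X$ with $|x|\geq R/4$ and all $\eta\in\partial X$,
\[\sum_{b\in T(x,\eta)}e^{Q(x|bo)-Q|b|/2}\geq M,\]
where $T(x,\eta)=\{b\in T\mid (x|bo)\leq R/4\text{ and }(\eta|bo)\leq R/4\}$.
\end{lemma}
\begin{proof}
Let $S>0$, and let $\Xi\subseteq\partial X$ be a finite set such that the sets $B(\xi,S+2\delta)$, for $\xi\in\Xi$, cover $\partial X$. We consider the sets
\[\{\gamma\in V(R,D,D)\mid(\gamma o|\xi)\geq j\},\]
where $\xi\in\Xi$ and $j$ is an integer between $0$ and $S+2\delta+1$. Their number does not depend on $R$. By Lemma \ref{lemma:Supply}, Lemma \ref{lemma:Schottky} applies to them when $R$ is large. Let $T$ be the resulting set.

Let $|x|\geq R/4\geq S+2\delta$, and choose $\xi\in\Xi$ such that the ray from $o$ through $x$ ends in $B(\xi,S+2\delta)$. If $0\leq s\leq S$ and $(bo|\xi)\geq\lceil s+2\delta\rceil$, then $(x|bo)\geq s$ by \eqref{eq:Hyperbolic}. Therefore,
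\[\#\{b\in T\mid(x|bo)\geq s\}\geq c_1e^{Q(R/2-s)}\qquad\text{for all }0\leq s\leq S,\]
where $c_1>0$ depends neither on $S$ nor on $R$. Integrating against $Qe^{Qs}\,ds$, we get
\begin{equation}\label{eq:Layers}
\sum_{b\in T}e^{Q\min\{(x|bo),S\}}\geq c_1QSe^{QR/2}.
\end{equation}

Let us now bound the number of elements of $T\setminus T(x,\eta)$. For $b\in T$, let $m_b$ be the point at distance $R/2$ from $o$ on the geodesic from $o$ to $bo$. By Lemma \ref{lemma:Schottky}\ref{item:Separated}, these points are at distance at least $2$ from each other. If $z\in\overline X$ and $(z|bo)>R/4$, then $(z|m_b)\geq R/4-\delta$, so by \eqref{eq:Shadow}, the point $m_b$ lies in the ball of radius $R/4+3\delta$ around $z(R/4-\delta)$. Taking $z=x$ and $z=\eta$ and comparing volumes, we find $\#(T\setminus T(x,\eta))\leq C_1e^{QR/4}$, where $C_1$ depends only on $X$. Together with \eqref{eq:Layers}, this shows that the sum in the statement is at least
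\[e^{-Q(R+D)/2}\left(c_1QSe^{QR/2}-C_1e^{QS+QR/4}\right).\]
It suffices to choose $S$ with $c_1QSe^{-QD/2}\geq M+1$, and then $R$ large.
\end{proof}

We now set $M=e^{62\kappa D}$ and fix $R\geq\max\{4D,240\lambda D\}$ and $T$ as in Lemma \ref{lemma:Gain}. We write $H=\langle T\rangle$ and $\varepsilon=D/R$, so that $M^{1/(2R)}=e^{31\kappa\varepsilon}$. We also set $D_1=2R+D_0$.

\begin{notation}
For $\rho>0$, $g\in G_1$ and $y\in Y$, we denote by $A_\rho(g,y)$ the set of all $\gamma\in\Gamma$ with $d(\gamma o',y)\leq D_1$ and $(\gamma o|\gamma^{-1}o)\leq D_1$ for which there exists $h\in H$ such that
\begin{equation}\label{eq:Witness}
d(\gamma o,gho)\leq D_1,\qquad\rho\leq|h|\leq\rho+2R,\qquad\|h\|\leq5\varepsilon\rho.
\end{equation}
\end{notation}

The generators of the second subgroup will be drawn from these sets, so we must show that they are large.

\begin{lemma}\label{lemma:Targets}
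There exists $c_2>0$ such that whenever $\rho\geq10R$ and $|g|+\lambda d(o',y)\leq\rho/10$, we have
\[\#A_\rho(g,y)\geq c_2e^{(Q/2+31\kappa\varepsilon)\rho}.\]
\end{lemma}
\begin{proof}
We construct a finite rooted tree whose vertices are positive words in $T$, hence distinct elements of $H$. The root is any letter $b_0\in T$. A vertex $h$ with $|h|\geq\rho$ is a leaf. If $|h|<\rho$, the children of $h$ are the words $hb$ with $b\in T(h^{-1}o,\eta)$. Here, $\eta=(gh)^{-1}\eta_0$ if $(gho,y)$ lies in a member of $\mathcal B$ given by $\eta_0\in\partial X$, and $\eta$ is arbitrary otherwise.

For such a child, both
\[|hb|-|h|=|b|-2(h^{-1}o|bo)\qquad\text{and}\qquad\beta_\eta(bo)=|b|-2(\eta|bo)\]
lie between $R/4$ and $2R$, as does $|b_0|$. Consequently, if $h$ is a leaf with $n$ letters, then $\rho\leq|h|\leq\rho+2R$ and $\rho/(2R)\leq n\leq5\rho/R$. In particular, $\|h\|\leq Dn\leq5\varepsilon\rho$.

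Let us give a vertex $h$ with $n$ letters the weight $M^{-n}e^{-Q|h|/2}$. By Lemma \ref{lemma:Gain}, the weight of a vertex with $|h|<\rho$ is at most the sum of the weights of its children. The root has weight at least $M^{-1}e^{-QR}$, and each leaf has weight at most $e^{-(Q/2+31\kappa\varepsilon)\rho}$. Thus, there are at least $M^{-1}e^{-QR}e^{(Q/2+31\kappa\varepsilon)\rho}$ leaves.

We now estimate depths. If $(ghbo,y)$ and $(gho,y)$ lie in the same member of $\mathcal B$, the depth decreases by $\beta_\eta(bo)\geq R/4$ when we pass from $h$ to $hb$. Otherwise, $\dep(ghbo,y)\leq|b|\leq2R$. At the root, we have
\[\dep(gb_0o,y)\leq|gb_0|+\lambda d(o',y)\leq\rho/10+2R.\]
For a leaf with $n$ letters, $(n-1)R/4\geq\rho/8-R/4\geq\rho/10$. It follows that $\dep(gho,y)\leq2R$ for every leaf $h$.

Lemma \ref{lemma:Horoballs} therefore associates to each leaf $h$ an element $\gamma\in A_\rho(g,y)$ with $d(\gamma o,gho)\leq D_1$. If two leaves $h$ and $h'$ give the same element, then $|h^{-1}h'|\leq2D_1$. Since $H$ is Schottky, only finitely many of its elements satisfy this bound, which concludes the proof.
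\end{proof}

We can now prove Theorem \ref{thm:Products}, whose statement we recall.

\begin{ThmA}
Let $G_1$ be a simple Lie group of real rank one, let $G_2$ be a non-trivial semisimple Lie group and let $\Gamma\leq G_1\times G_2$ be an irreducible lattice. Then, $\Gamma$ contains two Schottky subgroups whose intersection is not finitely generated.
\end{ThmA}
\begin{proof}
The first subgroup is $H$. To define the second, we let $\rho$ be large, all the previous constants being fixed, and we choose two finite sets.

Let $\Omega=\{g\in G_1\mid|g|\leq D_1+1\}$, which is compact. There is a subset $\Omega_\rho\subseteq\Omega$ of cardinality $e^{O(\rho)}$ such that for every $g'\in\Omega$, some $g\in\Omega_\rho$ satisfies
\begin{equation}\label{eq:Net}
d(gx,g'x)\leq1\qquad\text{for all }x\in X\text{ with }|x|\leq\rho+2R.
\end{equation}
Indeed, if $g'=g\exp(v)$ and $x=ao$ with $a\in G_1$, then $d(gx,g'x)=|\exp(\mathrm{Ad}(a^{-1})v)|$, and the operator norm of $\mathrm{Ad}(a^{-1})$ is at most exponential in $|a|$. Thus, a net in $\Omega$ whose mesh is exponentially small in $\rho$ will do.

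Let us also fix a finite set of unit tangent vectors at $o'$ such that every unit vector makes an angle of at least $2\pi/3$ with one of them. Let $Y_\rho$ be the set of points at distance $12\varepsilon\rho$ from $o'$ in these directions. By the convexity of distance functions on $Y$ and the first variation formula, for every $y'\in Y$, there exists $y\in Y_\rho$ such that
\begin{equation}\label{eq:Push}
d(y,y')\geq d(o',y')+6\varepsilon\rho.
\end{equation}

Consider the sets $A_\rho(g,y)$ with $g\in\Omega_\rho$ and $y\in Y_\rho$. There are $e^{O(\rho)}$ of them, and they are contained in $V(\rho,E,12\varepsilon\rho+D_1)$, where $E=2R+2D_1+1$. Since $12\lambda\varepsilon\leq1/20$, Lemma \ref{lemma:Targets} applies to them when $\rho$ is large. With $\Delta$ as in Lemma \ref{lemma:Schottky}, it gives $\#A_\rho(g,y)/\Delta\geq c_3e^{19\kappa\varepsilon\rho}$, where $c_3>0$ does not depend on $\rho$. Hence, for large $\rho$, Lemma \ref{lemma:Schottky} provides a free basis $U$ of a Schottky subgroup $K$ which meets each of these sets in at least $N$ elements, where
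\begin{equation}\label{eq:Branching}
N>e^{18\kappa\varepsilon\rho}.
\end{equation}
We fix such a $\rho$, with moreover $\varepsilon\rho\geq D_1+1$.

Let us call $w\in\Gamma$ a \emph{state} if $|w|\leq D_1+1$. Given a state $w$, we choose $g\in\Omega_\rho$ satisfying \eqref{eq:Net} for the projection $g'$ of $w$ to $G_1$, and $y\in Y_\rho$ satisfying \eqref{eq:Push} for $y'=wo'$. For each $\gamma\in U\cap A_\rho(g,y)$, we choose $h\in H$ as in \eqref{eq:Witness}, and we call $w'=\gamma^{-1}wh$ the \emph{successor} of $w$ with label $\gamma$. It is again a state, since
\[|w'|=d(\gamma o,who)\leq d(\gamma o,gho)+1\leq D_1+1.\]
Furthermore, $\|w'\|=d(\gamma o',who')$ differs from $d(y,wo')$ by at most $D_1+5\varepsilon\rho$, so that
\begin{equation}\label{eq:Drift}
\|w\|+1\leq\|w'\|\leq\|w\|+18\varepsilon\rho.
\end{equation}
Thus, every state has successors with at least $N$ different labels, all satisfying \eqref{eq:Drift}.

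Let $\mathcal S$ be the Schreier graph of the $K$-orbit of the coset $H$ in $\Gamma/H$, with an edge labelled $\gamma$ from $wH$ to $\gamma^{-1}wH$ for each $\gamma\in U$. Its fundamental group is isomorphic to $H\cap K$. If $wH$ is a vertex of $\mathcal S$ and $w'$ is the successor of $w$ with label $\gamma$, then this edge ends at $w'H$.

Suppose that $H\cap K$ is finitely generated. Then, $\mathcal S$ has a finite set of vertices $F$ whose removal leaves a forest. Since $H$ is Schottky, each coset of $H$ contains only finitely many states. Starting from the state $1$ and taking successors, we therefore reach by \eqref{eq:Drift} a state $w$ such that $\|w\|>\|w_0\|$ for all states $w_0$ with $w_0H\in F$. By \eqref{eq:Drift} again, every sequence of successors starting at $w$ traces a path in $\mathcal S$ that avoids $F$.

For each $n$, we obtain in this way at least $N^n$ paths of length $n$ starting at $wH$, labelled by distinct positive words in $U$. They are reduced and lie in a forest, so their endpoints are distinct. On the other hand, each endpoint is the coset of a state $w'$ with $\|w'\|\leq\|w\|+18\varepsilon\rho n$. By \eqref{eq:Counting}, we get
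\[N^n\leq Ce^{Q(D_1+1)+\kappa\|w\|}e^{18\kappa\varepsilon\rho n}\]
for every $n$, which contradicts \eqref{eq:Branching}. Hence, $H\cap K$ is not finitely generated.
\end{proof}

\section{New examples of groups without the Howson property}

We will now apply Theorem \ref{thm:Products} to general lattices of higher rank, by finding suitable subgroups inside them. Let us start with non-uniform lattices.

\begin{cor}\label{cor:NonUniform}
No irreducible non-uniform lattice of higher rank is Howson.
\end{cor}
\begin{proof}
By a theorem of Chernousov, Lifschitz and Morris \cite[Theorem 1.13]{CLM08}, such a lattice contains a copy of a finite index subgroup of one of the following groups:
\begin{enumerate}
\item $\SL_3(\Z)$,
\item $\SL_2(\OO_k)$, where $k$ is a number field that is neither $\Q$ nor imaginary quadratic,
\item the special unitary group over $\OO_\ell$ of the form $x_1\bar x_1-x_2\bar x_2-x_3\bar x_3$, where $\ell/k$ is a quadratic extension, and either $k=\Q$ and $\ell$ is real, or $k$ is imaginary quadratic.
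\end{enumerate}
The first is not Howson by the theorem of Ye and Zhang \cite{YeZhang26}, and the second is not Howson by Theorem \ref{thm:Products}. In the third case, Dirichlet's unit theorem gives $z\in\OO_\ell^\times$ of infinite order with $z\bar z=1$. The matrix $\mathrm{diag}(z,z,z^{-2})$ commutes with the special unitary group of $x_1\bar x_1-x_2\bar x_2$ over $\OO_\ell$, which is a lattice in $\SL_2(\R)$ or $\SL_2(\C)$. Thus, the third group contains $F_2\times\Z$.
\end{proof}

For cocompact lattices, we combine Theorem \ref{thm:Products} with classical local-global principles. We refer the reader to \cite{PlatonovRapinchuk94} for background on these. In the next three lemmas, $\bG$ is a simply connected, absolutely almost simple, anisotropic group over a number field $k$, and $v_0$ is an archimedean place at which $\bG$ has rank at least two.

\begin{lemma}\label{lemma:Commuting}
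Suppose that $\bG$ contains a torus $\bS$ and a semisimple subgroup $\bM$ which commute, are defined over $k$, and are both isotropic over $k_{v_0}$. Then, $\bG(\OO_k)$ is not Howson.
\end{lemma}
\begin{proof}
As $\bS$ and $\bM$ are anisotropic over $k$, the groups $\bS(\OO_k)$ and $\bM(\OO_k)$ are cocompact lattices in the non-compact groups $\bS(k\otimes\R)$ and $\bM(k\otimes\R)$. The first thus contains $\Z$ and the second contains $F_2$. Since $F_2$ has trivial centre, these two subgroups generate $F_2\times\Z$.
\end{proof}

\begin{lemma}\label{lemma:TypeA}
Suppose that $\bG$ has type $A_{n-1}$ and is not of the form $\SL_1(A)$ or $\SU(A,\tau)$ for a division algebra $A$ of prime degree. Then, $\bG(\OO_k)$ is not Howson.
\end{lemma}
\begin{proof}
We have $n\geq3$ and $\bG=\SU(A,\tau)$, where $A$ has degree $n$ over a quadratic \'etale $k$-algebra $\ell$. This includes the groups $\SL_1(B)$, for which $\ell=k\times k$ and $A=B\times B^{\mathrm{op}}$. For a place $v$ of $k$, a subscript $v$ will denote the tensor product with $k_v$.

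If $n$ is prime, then by our assumptions $\ell$ is a field and $\bG$ is the special unitary group of a diagonal hermitian form on $\ell^n$. If $\ell$ splits at $v_0$, we apply Lemma \ref{lemma:Commuting} to the special unitary group of the first two coordinates and to the torus of matrices $\mathrm{diag}(z,z,z^{-2},1,\dots,1)$ with $z\bar z=1$. Otherwise, the form has at least two positive and two negative coefficients at $v_0$. There are then two orthogonal planes that are indefinite at $v_0$, and $\bG(\OO_k)$ contains $F_2\times F_2$.

Let us now assume that $n=ab$, where $b$ is the least prime factor of $n$ and $a\geq2$. Let $\Sigma$ be a non-empty finite set of finite places such that $\bG$ is quasi-split at all other finite places. If $\ell$ is a field, we include in $\Sigma$ a place at which it does not split. By weak approximation and Krasner's lemma, applied twice, there are fields $k\subset F\subset E$ with $[F:k]=a$ and $[E:F]=b$ that have the following completions.
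\begin{enumerate}
\item For $v\in\Sigma$, the algebra $E_v$ is a field, which does not contain $\ell_v$. Indeed, one can use either the unramified extension of degree $n$ or the extension generated by an $n$th root of a uniformiser, and both have a subfield of degree $a$.
\item If $v$ is real and $\bG(k_v)=\SL_{n/2}(\mathbb H)$, so that $b=2$, then $E_v=\C^a$. If moreover $v=v_0$, so that $a\geq3$, then $F_v=\C\times\R^{a-2}$.
\item At all other archimedean places, $E_v=k_v^n$.
\end{enumerate}

We claim that $(E\otimes_k\ell,\mathrm{id}\otimes\tau)$ embeds in $(A,\tau)$ over every $k_v$. At archimedean places, this is clear. At a finite place where $\ell$ splits, we need to embed $E_v$ in a central simple $k_v$-algebra of degree $n$. This is possible because either this algebra is split or $E_v$ is a field. At a finite place where $\ell_v$ is a field, $\tau$ is adjoint to a hermitian form on $\ell_v^n$, and it suffices to show that this form is isometric to $\mathrm{Tr}(ex\bar y)$ on $E_v\otimes\ell_v$ for some $e\in E_v^\times$. There are two isometry classes of forms, distinguished by their discriminant. If some factor of $E_v$ does not contain $\ell_v$, then $N(E_v^\times)\not\subseteq N(\ell_v^\times)$ by local class field theory, so both classes are obtained. Otherwise, $n$ is even and the trace forms are hyperbolic. In that case $v\notin\Sigma$, so the form defining $\tau$ is hyperbolic too. This proves the claim.

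Local embeddings at all places yield an embedding over $k$. When $\ell=k\times k$, this follows from the Albert--Brauer--Hasse--Noether theorem. When $\ell$ is a field, so is $E\otimes_k\ell$, and this is the local-global principle of Prasad and Rapinchuk for fields with an involution of the second kind \cite[Theorem A(i)]{PrasadRapinchuk10}. Given an embedding, let $\bS$ and $\bM$ be the connected centre and the derived subgroup of the centraliser of $F$ in $\bG$. Then, $\bM$ is the restriction of scalars of an $F$-group $\bM'$ of type $A_{b-1}$.

If $\ell$ splits at $v_0$, then $\bS$ is isotropic over $k_{v_0}$, because $F$ has at least two places above $v_0$. Moreover, $\bM(k_{v_0})$ has a factor $\SL_b(\R)$ or $\SL_b(\C)$. We conclude by Lemma \ref{lemma:Commuting}.

In the remaining case, $\bG(k_{v_0})=\SU(r,s)$ with $r\geq s\geq2$, and $r\geq n/2\geq b$. An embedding over $k_{v_0}$ is a decomposition of $\C^{r,s}$ into $n$ orthogonal lines, which $F$ groups into $a$ blocks of size $b$. We can choose it so that the first block has signature $(b-1,1)$ and the second is indefinite. This local embedding is conjugate under $\bG(k_{v_0})$ to one defined over $k$. Indeed, the variety of embeddings is $\bG/\bT$ for a maximal $k$-torus $\bT$, and the $\bG(k')$-orbits of its points over a field $k'\supseteq k$ correspond to the kernel of $H^1(k',\bT)\to H^1(k',\bG)$. The assertion follows since $H^1(k,\bT)\to\prod_{v\mid\infty}H^1(k_v,\bT)$ is surjective and $H^1(k,\bG)\to\prod_{v\mid\infty}H^1(k_v,\bG)$ is injective \cite[Proposition 6.17 and Theorem 6.6]{PlatonovRapinchuk94}.

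For this embedding, $\bM'(F\otimes\R)$ has a factor $\SU(b-1,1)$ and at least one other non-compact factor. By Theorem \ref{thm:Products}, the group $\bM'(\OO_F)$ is not Howson, and it is commensurable with a subgroup of $\bG(\OO_k)$.
\end{proof}

For the other types, we use the classical device of intersecting a parabolic subgroup defined over a quadratic extension with its Galois conjugate (compare \cite[Lemma 6.17]{PlatonovRapinchuk94} and \cite[\S3]{CLM08}).

\begin{lemma}\label{lemma:OtherTypes}
If $\bG$ is not of type $A$, then $\bG(\OO_k)$ is not Howson.
\end{lemma}
\begin{proof}
We choose a vertex $\alpha$ of the Dynkin diagram. In types $D_n$ with $n\geq4$ and $E_6$, we take $\alpha=\alpha_2$ in Bourbaki's numbering. By the tables of Tits \cite{Tits66}, this vertex is distinguished over every non-archimedean local field. It is also distinguished over $k_{v_0}$, unless $\bG(k_{v_0})$ is the real form $E_{6(-26)}$. In the other types, we take any vertex that is distinguished over $k_{v_0}$. For these types, the diagram has no symmetries and the centre has order at most two, so $\bG$ splits over every quadratic extension of a non-archimedean completion of $k$. In all cases, $\alpha$ is fixed by the symmetries of the diagram. Hence, the variety $\mathcal P$ of maximal parabolic subgroups of type $\alpha$ is defined over $k$, and pairs of opposite subgroups form a non-empty open subset of $\mathcal P\times\mathcal P$.

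Let $\ell/k$ be a quadratic extension which does not split at the finitely many finite places where $\bG$ is not quasi-split, nor at the real places other than $v_0$. We require $\ell$ to split at $v_0$, except in the case of $E_{6(-26)}$, where we require that it does not. Then, $\mathcal P$ has a point over every completion of $\ell$. By Harder's Hasse principle for varieties of parabolic subgroups \cite{Harder68}, it has a point over $\ell$, and it is therefore rational over $\ell$. The $k$-points of its restriction of scalars are thus Zariski dense, so some $\mathbf P\in\mathcal P(\ell)$ is opposite to its Galois conjugate $\overline{\mathbf P}$.

The group $\mathbf L=\mathbf P\cap\overline{\mathbf P}$ is defined over $k$ and is a Levi subgroup of $\mathbf P$. Its connected centre $\bS$ is a one-dimensional torus which splits over $\ell$ but not over $k$, so it is the norm one torus of $\ell/k$. Let $\bM$ be the derived subgroup of $\mathbf L$. If $\ell$ splits at $v_0$, then $\mathbf L$ has the same $k_{v_0}$-rank as $\bG$. Both $\bS$ and $\bM$ are then isotropic over $k_{v_0}$, and Lemma \ref{lemma:Commuting} applies.

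Finally, $E_{6(-26)}$ has a single conjugacy class of maximal tori, so in this case $\mathbf L$ has rank two over $k_{v_0}$. As $\bS(k_{v_0})$ is compact, the same holds for $\bM$. Since $\bM$ has type $A_5$, Lemma \ref{lemma:TypeA} shows that $\bM(\OO_k)$ is not Howson.
\end{proof}

Putting these results together, we obtain Theorem \ref{thm:HigherRank}.

\begin{ThmB}
Let $\Gamma$ be a lattice in a semisimple Lie group $G$ of higher rank. If $\Gamma$ is not of prime division type, then $\Gamma$ is not Howson. In particular, $\Gamma$ is not Howson if it is non-uniform, or if $G$ has a simple factor that is not of type $A_{p-1}$ for an odd prime $p$.
\end{ThmB}
\begin{proof}
A reducible lattice contains $F_2\times F_2$, so we may assume that $\Gamma$ is irreducible. By Theorem \ref{thm:Products} and Corollary \ref{cor:NonUniform}, we may also assume that every simple factor of $G$ has rank at least two and that $\Gamma$ is cocompact. By Margulis's arithmeticity theorem \cite{Margulis91}, $\Gamma$ is then commensurable, modulo a finite centre, with $\bG(\OO_k)$ for a group $\bG$ as above. This group is not of type $A_1$, and by assumption it is not defined by a division algebra of odd prime degree. The result thus follows from Lemmas \ref{lemma:TypeA} and \ref{lemma:OtherTypes}.
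\end{proof}

The only lattices of higher rank that escape Theorems \ref{thm:Products} and \ref{thm:HigherRank} are those of prime division type in groups with no factor of rank one. The smallest case is the following.

\begin{qu}\label{qu:Remaining}
Can a lattice in $\SL_3(\R)$ defined by a division algebra of degree three be Howson?
\end{qu}

It would also be interesting to know which patterns of intersections of three or more subgroups, in the sense of \cite{DRV}, occur in the lattices considered here.

\begin{qu}
Is $\SL_2(\Z[\sqrt2])$ intersection-saturated?
\end{qu}

We end with the case of special linear groups.

\begin{CorC}
Let $\OO_k$ be the ring of integers of a number field $k$ and let $n\geq 2$. Then, $\SL_n(\OO_k)$ is Howson if and only if $n=2$ and $k=\Q$.
\end{CorC}
\begin{proof}
The group $\SL_2(\Z)$ is virtually free, hence Howson. If $k$ is imaginary quadratic, then by Agol's virtual fibring theorem for Bianchi groups \cite{Agol08}, $\SL_2(\OO_k)$ contains a semidirect product $F_m\rtimes\Z$ with $2\leq m<\infty$. Such a group is not Howson, by a theorem of Burns and Brunner \cite{BurnsBrunner79}. In all other cases, $\SL_n(\OO_k)$ is, modulo its centre, a non-uniform lattice of higher rank, and Theorem \ref{thm:HigherRank} applies.
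\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol08}
I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.

\bibitem{Bourdon95}
M.~Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un $\mathrm{CAT}(-1)$-espace}, Enseign. Math. \textbf{41} (1995), 63--102.

\bibitem{Bowen09}
L.~Bowen, \emph{Free groups in lattices}, Geom. Topol. \textbf{13} (2009), 3021--3054.

\bibitem{BurnsBrunner79}
R.~G. Burns and A.~M. Brunner, \emph{Two remarks on the group property of Howson}, Algebra and Logic \textbf{18} (1979), 319--325.

\bibitem{CLM08}
V.~Chernousov, L.~Lifschitz and D.~W. Morris, \emph{Almost-minimal nonuniform lattices of higher rank}, Michigan Math. J. \textbf{56} (2008), 453--478.

\bibitem{DRV}
J.~Delgado, M.~Roy and E.~Ventura, \emph{Intersection configurations in free and free times free-abelian groups}, arXiv:2107.12426.

\bibitem{Francoeur23}
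D.~Francoeur, \emph{Intersection-saturated groups without free subgroups}, arXiv:2312.09954.

\bibitem{Harder68}
G.~Harder, \emph{Bericht \"uber neuere Resultate der Galoiskohomologie halbeinfacher Gruppen}, Jber. Deutsch. Math.-Verein. \textbf{70} (1967/68), 182--216.

\bibitem{Howson54}
A.~G. Howson, \emph{On the intersection of finitely generated free groups}, J. London Math. Soc. \textbf{29} (1954), 428--434.

\bibitem{LongReid11}
D.~D. Long and A.~W. Reid, \emph{Small subgroups of $\SL(3,\Z)$}, Exp. Math. \textbf{20} (2011), 412--425.

\bibitem{Margulis91}
G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{MoreiraYoccoz01}
C.~G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. \textbf{154} (2001), 45--96.

\bibitem{PlatonovRapinchuk94}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

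\bibitem{Prasad73}
G.~Prasad, \emph{Strong rigidity of $\Q$-rank $1$ lattices}, Invent. Math. \textbf{21} (1973), 255--286.

\bibitem{PrasadRapinchuk10}
G.~Prasad and A.~S. Rapinchuk, \emph{Local-global principles for embedding of fields with involution into simple algebras with involution}, Comment. Math. Helv. \textbf{85} (2010), 583--645.

\bibitem{Raghunathan72}
M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Durham11}
S.~A. Thomson and J.~Thompson (notes), \emph{Questions from the problem session}, LMS--EPSRC Durham Symposium ``Geometry and arithmetic of lattices'', 2011.

\bibitem{Tits66}
J.~Tits, \emph{Classification of algebraic semisimple groups}, in: Algebraic groups and discontinuous subgroups, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 33--62.

\bibitem{YeZhang26}
S.~Ye and Q.~Zhang, \emph{$\SL(3,\Z)$ is not Howson}, arXiv:2605.25080.

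\end{thebibliography}

\end{document}
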